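# A short proof of the almost 2-approximation for 2-mode diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirkpatrick and Vassilevska Williams gave an almost 2-approximation for the diameter of an undirected 2-mode graph. It runs in $\tilde O(mn^{3/4})$ time if the matrix multiplication exponent $\omega$ is 2. We give a one-page proof of a stronger statement: the time is $\tilde O(m\sqrt n)$ unconditionally, and the additive error is halved. The proof uses only Dijkstra's algorithm, one random sample and the triangle inequality. Two short additions give a true 2-approximation in $\tilde O(m^{3/2})$ time and an almost $(2+\varepsilon)$-approximation in $\tilde O(m/\varepsilon)$ time.

## 1. Introduction

A *2-mode graph* is a pair of undirected graphs on one vertex set $V$: a red graph (colour 1) and a blue graph (colour 2). There are $n\ge2$ vertices and $m$ edges in total, with lengths in $[0,M]$. Unweighted graphs have $M=1$. Let $d_i$ be the distance in colour $i$, possibly infinite, and put

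$$d=\min(d_1,d_2),\qquad \operatorname{ecc}(v)=\max_u d(v,u),\qquad D=\max_v\operatorname{ecc}(v).$$

The difficulty in approximating the diameter $D$ is that $d$ need not satisfy the triangle inequality. An *$(\alpha,\beta)$-approximation* is a number between $D$ and $\alpha D+\beta$.

### Previous results

Kirkpatrick and Vassilevska Williams [KV] introduced this problem. Their paper also has independent results on radius and on directed graphs, which we do not treat. We take as its main theorem the following matching bounds on the approximation factor. Numbering follows the arXiv version.

**Theorem A** ([KV, Theorem 1.5], with the weighted form from Theorem B.3).

1. If $\omega=2$, a $(2,2M)$-approximation of $D$ can be computed with high probability in $\tilde O(mn^{3/4})$ time.
2. Under the Strong Exponential Time Hypothesis (SETH), for all $\delta,\varepsilon>0$, no $O(mn^{1-\varepsilon})$-time algorithm gives a $(2-\delta,0)$-approximation, even for unweighted graphs.

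For $\omega>2$ their time bound is at least $mn^{3/4}$. They also give a $(2.5,\,2.5M)$-approximation in $\tilde O(m\sqrt n)$ time if $\omega=2$, and a 3-approximation in near-linear time. I know of no later improvement or other proof of part 1. The subsequent work [K] concerns directed graphs.

### What is new

**Theorem 1.** There is a randomized algorithm that always returns a pair of vertices whose distance $\Delta$ satisfies
$$D\le 2\Delta+M.$$
It runs in $O(m\sqrt n\log^2 n)$ time with high probability.

Thus $2\Delta+M$ is a $(2,M)$-approximation, and $\Delta\ge\lfloor D/2\rfloor$ in unweighted graphs. Theorem 1 implies part 1 of Theorem A, its version for $\omega>2$, and the 2.5-approximation. It is proved in Section 2. Part 2 already has a short proof, which Section 3 reproduces for completeness.

The proof in [KV] searches over a guess for $D$ and has two branches. One makes polynomially many calls to the $ST$-diameter approximation of Backurs et al. [BRSVW]. The other intersects many pairs of balls using fast matrix multiplication. An appendix then handles weights and rounding. Two new steps remove this machinery.

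- **Disjoint cells replace overlapping balls.** The matrix products become a direct scan.
- **Three farthest vertices give one set of centres that always works.** The $ST$-diameter branch disappears. The eccentricities of these vertices also supply the correct radius, so there is no search over $D$.

Several ideas are retained from [KV, Section 3.2]: Observation 2, the test using one red and one blue centre, and the use of a vertex halfway along a path to a diameter endpoint. Exploring around the vertex farthest from a random sample is due to Roditty and Vassilevska Williams [RV], building on [ACIM]. Section 2 uses no result of these papers as a black box.

## 2. Proof of Theorem 1

We may assume $m\ge n-1$. Otherwise the union of the two graphs is disconnected, and we return vertices from different components. Dijkstra's algorithm, started from a vertex or a set, then takes $O(m\log n)$ time.

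**Observation 2.** Suppose $d(s,t)>2r$ and $\operatorname{ecc}(w)\le r$. For each colour $i$, exactly one of $s,t$ is within distance $r$ of $w$ in colour $i$. Call it $e_i(w)$. Then $\{e_1(w),e_2(w)\}=\{s,t\}$.

*Proof.* Each of $s,t$ is within $r$ of $w$ in some colour. By the triangle inequality, no colour serves both. ∎

Given a finite radius $\rho\ge0$, say that a set $Q$ *covers $v$ in colour $i$* if $d_i(v,Q)\le\rho$.

**Lemma 3.** Given $\rho$ and a nonempty $Q\subseteq V$, in $O(|Q|\,m\log n)$ time we can find vertices $a,b$ such that
$$d(s,t)\le d(a,b)+2\rho$$
whenever $Q$ covers $s$ in red and $t$ in blue.

*Proof.* Compute the distances from every vertex of $Q$ in both colours. Assign each vertex covered in red to one $x\in Q$ within red distance $\rho$. This gives disjoint cells $A_x$. Define disjoint cells $B_y$ in the same way using blue.

For each pair $x,y\in Q$ with $A_x$ and $B_y$ nonempty, let $a_{xy}$ be a vertex of $A_x$ farthest from $y$ in blue. Let $b_{xy}$ be a vertex of $B_y$ farthest from $x$ in red. Put
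$$\sigma_{xy}=\min\{d_1(x,b_{xy}),\ d_2(a_{xy},y)\}.$$
Return the pair $(a_{xy},b_{xy})$ with the largest $\sigma_{xy}$. By disjointness, the number of vertices scanned is at most $\sum_{x,y}(|A_x|+|B_y|)\le2n|Q|$.

Since $d_1(x,a_{xy})\le\rho$ and $d_2(b_{xy},y)\le\rho$, the triangle inequality in each colour gives
$$\sigma_{xy}\le d(a_{xy},b_{xy})+\rho.$$
On the other hand, if $s\in A_x$ and $t\in B_y$, then
$$d(s,t)\le\min\{d_1(x,t),\ d_2(s,y)\}+\rho\le\sigma_{xy}+\rho.$$
So the returned pair $(a,b)$ satisfies $d(s,t)\le\max\sigma+\rho\le d(a,b)+2\rho$. ∎

It remains to find a small set $Q$ that covers one end of a diametral pair in red and the other end in blue.

**Algorithm.**

1. Let $S$ consist of $\lceil\sqrt n\rceil$ independent uniformly random vertices.
2. Let $w_1,w_2,w_3$ be vertices farthest from $S$ with respect to $d_1$, $d_2$ and $d$, respectively. Put $r=\max_j\operatorname{ecc}(w_j)$ and record a pair at distance $r$. If $r=\infty$, return that pair.
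3. Put $\rho=(r+M)/2$. Among the six balls $\{v:d_i(w_j,v)\le\rho\}$, take those disjoint from $S$. Let $Q$ be their union together with $S$.
4. Obtain $(a,b)$ from Lemma 3. Return $(a,b)$ or the recorded pair, whichever is farther apart.

**Correctness.** The output has distance $\Delta=\max\{r,d(a,b)\}$. If $D\le2r$ we are done. Otherwise fix $s,t$ with $d(s,t)=D>2r$. Observation 2 applies to each $w\in\{w_1,w_2,w_3\}$. We claim:

> $(*)$ If $S$ does not cover $w$ in colour $i$, then $Q$ covers $e_i(w)$ in colour $i$.

Indeed, $Q$ then contains the colour-$i$ ball of radius $\rho$ around $w$. Let $x$ be the last vertex in this ball on a shortest colour-$i$ path from $w$ to $e_i(w)$. If $x=e_i(w)$, the claim holds. Otherwise the next edge leaves the ball, so $d_i(w,x)>\rho-M$ and
$$d_i(x,e_i(w))<r-\rho+M=\rho.$$
This proves $(*)$, which has two consequences.

- *In each colour $i$, the set $Q$ covers at least one of $s,t$.* If $S$ covers $w_i$ in colour $i$, then it covers every vertex in colour $i$. Otherwise apply $(*)$ to $w_i$.
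- *Each of $s,t$ is covered by $Q$ in at least one colour.* If $S$ covers $w_3$ in some colour, then it covers every vertex in some colour. Otherwise apply $(*)$ to $w_3$ in both colours.

Say $s$ is covered in red. If $t$ is not covered in blue, the two statements force $s$ to be covered in blue and $t$ in red. So in either case one endpoint is covered in red and the other in blue. Lemma 3 now gives
$$D\le d(a,b)+2\rho=d(a,b)+r+M\le2\Delta+M.$$

**Running time.** Let $k=\lceil c\sqrt n\ln n\rceil$ for a constant $c$. For each vertex $v$ and colour $i$, fix an ordering of $V$ by $d_i(v,\cdot)$. Every colour-$i$ ball around $v$ is a prefix of this ordering. If $k\le n$, then $S$ misses the first $k$ vertices with probability at most $(1-k/n)^{\sqrt n}\le n^{-c}$.

Hence, with probability at least $1-2n^{1-c}$, every ball disjoint from $S$ has fewer than $k$ vertices. Then $|Q|\le\lceil\sqrt n\rceil+6k$, and Lemma 3 takes $O(m\sqrt n\log^2n)$ time. Everything else takes $O(1)$ runs of Dijkstra's algorithm. ∎

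## 3. The lower bound

This is the reduction of [KV, Theorem 5.2]. In the Orthogonal Vectors problem we are given sets $A,B$ of $N$ Boolean vectors, and ask whether some $a\in A$ and $b\in B$ are orthogonal. Under SETH, for every $\gamma>0$ there is a $c$ such that this problem in dimension $c\log N$ has no $O(N^{2-\gamma})$-time algorithm [W].

Let $U$ be the set of coordinates. The vertex set is the disjoint union of $A$, $B$, $U$ and $\{x,y\}$.

- The blue graph has layers $A,\{x\},U,\{y\},B$, with consecutive layers completely joined.
- The red graph has layers $\{y\},A,U,B,\{x\}$. Join $y$ to all of $A$, join $x$ to all of $B$, and join each vector to the coordinates where it is 1.

Vertices whose blue layers are at most two apart have blue distance at most 2. The remaining pairs are those in $A\times\{y\}$ and $\{x\}\times B$, which are red edges, and those in $A\times B$.

A pair $(a,b)\in A\times B$ has blue distance 4. Its red distance is even or infinite, and equals 2 exactly when $a$ and $b$ are not orthogonal. So $D=4$ if there is an orthogonal pair, and $D=2$ otherwise.

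A $(2-\delta,0)$-approximation separates these cases. Since $n=O(N)$ and $m=O(N\log N)$, time $O(mn^{1-\varepsilon})$ would contradict SETH. This completes the proof of Theorem A. ∎

## 4. Two additions

Neither result in this section is needed for Theorem A.

### No additive error

We sample edges instead of vertices, following the idea used by Chechik et al. [CLRSTV] for the ordinary diameter.

**Theorem 4.** For arbitrary nonnegative lengths, a pair at distance at least $D/2$ can be found in $O(m^{3/2}\log^2n)$ time with high probability.

*Proof.* Make three changes to the algorithm. Let $S$ be the endpoints of $\lceil\sqrt m\rceil$ independent uniformly random edges. Put $\rho=r/2$. Whenever a colour-$i$ ball is added to $Q$, also add its colour-$i$ neighbours.

Claim $(*)$ still holds. Either $e_i(w)$ lies in the ball, or the first vertex outside the ball on the shortest path lies in $Q$ and is within $r-\rho=\rho$ of $e_i(w)$. The rest of the correctness proof gives $D\le\max\{2r,\ d(a,b)+r\}\le2\Delta$.

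For the running time, fix $v$ and $i$, and order all $m$ edges by the $d_i$-distance from $v$ to their nearer endpoint. The edges meeting a colour-$i$ ball around $v$ form a prefix. If the ball misses $S$, none of them was sampled. By the same union bound, with high probability every ball missing $S$ meets $O(\sqrt m\log n)$ edges. Every vertex added for a ball, except possibly its centre, is an endpoint of such an edge. Thus $|Q|=O(\sqrt m\log n)$. ∎

*Remark.* Theorem 3.6 of [KV] is worded for unweighted graphs without additive error, under a standing assumption that the guess for $D$ is divisible by 4. Theorem 1 already covers every even guess.

Odd guesses can also be handled in $\tilde O(mn^{3/4})$ time. For $m\le n^{3/2}$, use Theorem 4. For $m>n^{3/2}$, use the algorithm of [DHZ], which estimates all distances in an unweighted undirected graph with additive error between 0 and 2 in $\tilde O(n^{3/2}m^{1/2})$ time. Applied to both colours, it yields a pair at distance at least $D-2$, which suffices if $D\ge4$. For $D\le3$, it suffices to take two distinct vertices, nonadjacent in both colours if possible. Return the better of the two pairs.

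### Near-linear time

Observation 2 also leads to a near-linear algorithm with factor $2+\varepsilon$ and additive error $M$. The sample-and-halve loop follows the eccentricity algorithms of [BRSVW] and [CG]. Propagating a label along a chain of nearby vertices parallels the type framework of [K].

**Theorem 5.** For $0<\varepsilon\le1$, a pair whose distance $r$ satisfies $D\le(2+\varepsilon)r+M$ can be found in $O(\varepsilon^{-1}m\log^3n)$ time with high probability.

*Proof.* Fix a vertex $z$. If $\operatorname{ecc}(z)=\infty$ we are done.

To *probe* a vertex $v$, take a monochromatic path from $z$ to $v$ of length $L=d(z,v)$. For $j=0,\dots,\lfloor1/\varepsilon\rfloor$, mark the first vertex at distance at least $j\varepsilon L$ along the path. Mark $v$ too, and compute the eccentricities of all marked vertices. The first mark is $z$, and consecutive marks are at most $\varepsilon L+M$ apart along the path.

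Start with $C=V$, and repeat the following while $C\ne\emptyset$.

1. Let $X$ consist of $\lceil c\log_2n\rceil$ independent uniformly random vertices of $C$. Let $w\in V$ be farthest from $X$ in red.
2. Probe every vertex of $X\cup\{w\}$.
3. Replace $C$ by $\{u\in C:d_1(w,u)<d_1(w,X)\}$.

The loop terminates because each round removes $X$ from $C$. Return a pair realizing the largest eccentricity $r$ that was computed.

Suppose $d(s,t)=D>(2+\varepsilon)r+M$. Observation 2 applies to every marked vertex, and every probe has $L\le\operatorname{ecc}(z)\le r$. Consecutive marks $u,u'$ on a colour-$i$ path have $e_i(u)=e_i(u')$, since otherwise
$$d_i(s,t)\le r+(\varepsilon r+M)+r.$$
Each of $e_1,e_2$ determines the other, and every path starts at $z$. So $e_1$ takes one value, say $s$, on all marked vertices. In every round, therefore,
$$d_1(w,s)\le r<d_1(t,X)\le d_1(w,X).$$
Thus $s$ never leaves $C$, contradicting termination.

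For the running time, fix a round and a vertex $v$. The sample $X$ misses the $\lceil|C|/2\rceil$ vertices of $C$ nearest to $v$ in red with probability at most $n^{-c}$. So with probability at least $1-n^{1-c}$ it hits this set for every $v$, including $w$, and then step 3 leaves fewer than $|C|/2$ vertices. With high probability there are $O(\log n)$ rounds, each using $O(\varepsilon^{-1}\log n)$ runs of Dijkstra's algorithm. ∎
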